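\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\title{A Sharp Threshold for Spiral-Vortex Nucleation, and Oscillating Fronts
Below It, in a Bistable Reaction-Diffusion System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Close to a nonequilibrium Ising-Bloch bifurcation, a transversely unstable front
may reverse locally and create the cores of spiral waves. We determine when this
happens for thin fronts of the two-dimensional FitzHugh-Nagumo equations, in a
channel whose width is near the onset of the transverse instability. The outcome
is decided by the ratio of the transverse growth rate to the squared front speed.
We prove that above a threshold value of this ratio generic small perturbations
of a flat front produce a vortex pair and a reversed segment, and that below it
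they never do. For a symmetric medium the threshold is given in closed form. We
also prove that in an open parameter range below the threshold the curvature
oscillates forever without nucleation. This answers a question of Hagberg and
Meron.
\end{abstract}

\section{Introduction}

A single front in a bistable medium can be the seed of a disordered pattern.
Hagberg and Meron \cite{HM94,HM96} traced this behavior to the joint action of two
instabilities. A transverse instability bends the front, and a nearby
nonequilibrium Ising-Bloch (NIB) bifurcation lets the bent segments change their
direction of motion. The ends of a reversed segment are spiral vortices. The
evidence consisted of simulations of a FitzHugh-Nagumo (FHN) model and of formally
derived kinematic equations. Reference \cite{HM96} closes with two problems: to
analyze the transition from stable fronts to nucleation, and to decide whether an
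intermediate range exists in which the curvature fluctuates without nucleation.

The kinematic description was developed further in
Refs.~\cite{HM97,HM98a,HM98b,GCW}, and related behavior has been seen in chemical
experiments \cite{LS,MHML}. The simulations of Ref.~\cite{HM98a} show a dent that
nucleates vortices at one parameter value and retracts at another. Rigorous work
has treated the front bifurcation in one dimension \cite{IMN,CDHR}, the sharp
interface limit \cite{Chen}, the linear transverse instability \cite{TN,Tan}, and
the nonlinear dynamics of transversely stable fronts \cite{RW}. We know of no
published proof of a nucleation threshold or of an intermediate range.

In this article we solve both problems for thin fronts in a channel. We work with
the FHN equations themselves and do not assume the kinematic equations. Where the
NIB bifurcation meets the first transverse instability, the speed and the
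corrugation of the front obey two ordinary differential equations of predator-prey
type. A separatrix of these equations gives the threshold, and a limit cycle gives
the intermediate range.

\section{The NIB bifurcation in a channel and the onset of nucleation}

The model of Ref.~\cite{HM96} is
\[
u_t=\epsilon^{-1}(u-u^3-v)+\delta^{-1}\nabla^2u,\qquad
v_t=u-a_1v-a_0+\nabla^2v .
\]
We measure time in units of $1/a_1$ and length in units of $1/\sqrt{a_1}$, and set
$w=a_1v$, $\eta^2=\epsilon a_1/\delta$ and $B=1/(\eta a_1)$. This gives, without
approximation,
\begin{equation}\label{fhn}
\delta u_t=\nabla^2u+\eta^{-2}(u-u^3)-\eta^{-1}Bw,\qquad
w_t=\nabla^2w-w+u-a_0 .
\end{equation}
The front width $\eta$ will be small, while $\delta$ and $b=3B/\sqrt2$ are of order
one. The channel is infinite in $z$ and periodic in $x$, with period $2\pi/k$. The
up state lies at $z=-\infty$ and the down state at $z=+\infty$.

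The \emph{front} is the curve $u=0$, and $C_n$ is its normal velocity. As in
Ref.~\cite{HM96}, a \emph{vortex} is a crossing of the zero contours of $u$ and
$v$, and a UD front is one along which the up state advances.

Define
\[
Q=\sqrt{1+k^2},\qquad b_0=Q(Q+1),\qquad \delta_0=b_0/2 .
\]
For $a_0=0$ there is a stationary (Ising) front. We show in the Appendix that its
NIB bifurcation and its instability to the mode $\cos kx$ occur together at a point
$(b_\eta,\delta_\eta)$, which tends to $(b_0,\delta_0)$ as $\eta\to0$. Every
diffusion ratio $\delta_0>1$ arises for exactly one channel width. We unfold this
point by
\begin{equation}\label{par}
\begin{gathered}
a_0=\frac{\nu s^3}{16},\qquad
\tilde b:=b-b_\eta=\frac{b_0(Q^2+Q+1)}{24Q^2}(3+\lambda)s^2,\\
\tilde\delta:=\delta-\delta_\eta=\frac{\tilde b}{2}-\frac{b_0}{16}(1-\nu)s^2 .
\end{gathered}
\end{equation}

To leading order the new parameters have the following meaning. The flat UD front
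has speed $s>0$, and its transverse perturbations grow at the rate
$\lambda s^2/12$. The asymmetry $\nu$ lies in the Bloch regime, where two
counterpropagating fronts coexist, exactly when $-2<\nu<1/4$. The UD front is the
faster of the two when $\nu>0$. The channel width enters the results through one
number,
\begin{equation}\label{n}
n=\frac{9Q^3}{2(Q+2)(Q^3-1)}
\left[Q+1-\frac{4Q}{4Q-3+\sqrt{4Q^2-3}}\right]-2 .
\end{equation}
For every $Q>1$ it satisfies (see the Appendix)
\begin{equation}\label{nineq}
n>\frac{5}{2Q(Q+2)} .
\end{equation}

In both theorems below we fix $k>0$, $\nu\in(-2,1/4)$ and $\lambda>0$. We then take
$\eta$ sufficiently small, and after that $s$ sufficiently small. A
\emph{perturbed flat front} is any solution of (\ref{fhn}) that starts sufficiently
close to the flat UD front, but not on the local stable manifold of its translates.
That manifold has codimension two. Closeness is measured in $BUC^2$, the space of
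functions with two bounded, uniformly continuous derivatives.

\begin{theorem}[Nucleation threshold]\label{T1}
There is a number $\lambda_N=\lambda_N(k,\nu)\in[0,\infty)$ such that every
perturbed flat front behaves as follows.
\begin{enumerate}
\item[(a)] If $\lambda<\lambda_N$, then for all $t\ge0$ the front is a graph over
$x$, there are no vortices, and $C_n>0$ everywhere.
\item[(b)] If $\lambda>\lambda_N$, then at some finite time the front carries
exactly two vortices, of opposite winding numbers. It then consists of one segment
with $C_n>0$ and one with $C_n<0$. The distance between the vortices and the ends of
these segments tends to zero as $s\to0$.
\end{enumerate}
If $n\ge1$ and $\nu\ge0$, then $\lambda_N=0$. If $n<1$, then $\lambda_N$ lies
between
\[
\lambda_0=\frac{(1-n)(2+\nu)}{n}\qquad\text{and}\qquad \lambda_0-\frac{3\nu}{n}.
\]
In particular $\lambda_N=\max\{0,\,2(1-n)/n\}$ in a symmetric medium.
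\end{theorem}

The second theorem describes the front below the threshold. Let $U_H$ be the unique
root in $(0,1)$ of
\begin{equation}\label{D}
D(U)=n-(n+2)(1-\nu)U^2-(n+3)\nu U^3 ,
\end{equation}
and put $\lambda_H=\lambda_0-(3\nu/n)(1-U_H)$. Convergence is understood up to
translation.

\begin{theorem}[The intermediate range]\label{T2}
Suppose that
\begin{equation}\label{hyp}
n<1\qquad\text{and}\qquad (2+n)\nu<2(1-n).
\end{equation}
\begin{enumerate}
\item[(a)] If $\nu>0$, then $0<\lambda_H<\lambda_N$. For $\lambda<\lambda_H$ every
perturbed flat front converges to a curved front of fixed shape. For
$\lambda_H<\lambda<\lambda_N$ it converges to a periodic orbit, on which the
curvature oscillates with an amplitude of order $s$ and no vortex ever appears.
\item[(b)] If $\nu\le0$, then for all $\lambda<\lambda_N$ every perturbed flat front
converges to a curved front of fixed shape.
\end{enumerate}
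\end{theorem}

Condition (\ref{hyp}) holds in the whole Bloch regime whenever $n\le2/3$. An example
is $k=\sqrt3$, for which $\delta_0=3$ and
\[
n=\frac{6\sqrt{13}-17}{7}\approx0.662,\qquad
\lambda_N\big|_{\nu=0}=\frac{12(7\sqrt{13}-10)}{179}\approx1.02 .
\]
By (\ref{width}) below, the intermediate range then has width
$\lambda_N-\lambda_H\approx0.50\,\nu$ for small $\nu>0$.

The proofs are locally uniform in $(\nu,\lambda)$ away from the thresholds, so each
behavior occupies an open set of parameters. Results for the opposite Bloch front
follow by reversing the sign of $a_0$.

\section{The dynamics of front speed and curvature}

Near $(b_\eta,\delta_\eta,0)$ the slow variables are the position $X$ of the front,
its speed $c$, and the amplitude $A$ of its corrugation. We assign weight one to $c$
and $A$, weight two to $\tilde b$ and $\tilde\delta$, and weight three to $a_0$. The
symbol $O_j$ denotes terms of weight at least $j$, with constants that may depend on
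$\eta$. The following reduction is proved in the Appendix.

\begin{proposition}\label{red}
For small $\eta$ the translates of the Ising front lie in an exponentially
attracting center manifold. On it, after a fixed shift of $x$, we have $\dot X=c$ and
\begin{align}
\dot c&=\frac83a_0+\frac{4(\tilde b-2\tilde\delta)}{3b_0}\,c-\frac{c^3}{6}
+PcA^2+O_5,\label{c}\\
\dot A&=A\left[\frac{2Q^2\,\tilde b}{b_0(Q^2+Q+1)}-\frac{c^2}{4}
+\Big(1+\frac n2\Big)PA^2+O_4\right],\label{A}
\end{align}
where $P=(Q+2)(Q-1)^2/(3Q)$. The front is a graph $z=Z(x,t)$. This graph and the
value $w_f$ of $w$ on it are given, in $C^2$, by
\begin{equation}\label{obs}
Z=X+A\cos kx+O_2,\qquad w_f=-\frac c2-\Big(1-\frac1Q\Big)A\cos kx+O_2 .
\end{equation}
The Taylor coefficients in (\ref{c})--(\ref{obs}) are stated up to errors that
vanish as $\eta\to0$. The exact reduced equations are invariant under $A\to-A$ and
under $(c,A,a_0)\to-(c,A,a_0)$.
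\end{proposition}

Insert (\ref{par}) and set $C=c/s$, $y=6PA^2/s^2$ and $T=s^2t/6$. Up to a
perturbation that is $C^1$-small on compact sets and preserves the line $y=0$, we
obtain
\begin{equation}\label{Cy}
C_T=\nu+(1-\nu)C-C^3+Cy,\qquad y_T=y\,[\,3+\lambda-3C^2+(n+2)y\,].
\end{equation}
Corrugation amplifies itself and accelerates the front, while speed suppresses
corrugation. For $\nu=0$ this is the familiar normal form of two interacting
pitchforks \cite[Sec.~7.5]{GH}. It has no isolated periodic orbits in that case, so
the asymmetry is essential for Theorem~\ref{T2}(a).

By (\ref{obs}), the presence of vortices depends on the ratio $A/c$. We therefore
use $U=1/C$, $R=y/C^2$ and a new time $d\tau=C^2dT$:
\begin{equation}\label{UR}
U_\tau=U\,[\,p(U)-R\,],\qquad R_\tau=R\,[\,nR-g(U)\,],
\end{equation}
where
\[
p=1-(1-\nu)U^2-\nu U^3,\qquad g=1-(1+\lambda+2\nu)U^2+2\nu U^3 .
\]
On $[0,1]$ the function $p$ decreases strictly from $1$ to $0$. Since $\nu>-2$, we
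also have $g\le1+3U^2-4U^3-\lambda U^2<5/4$ there. Hence an orbit with $U\le1$ that
reaches the level
\[
R_e=\frac{5}{4n}
\]
has $R_\tau>0$ from then on, and $R\to\infty$.

Two identities will be used repeatedly. The first, for $W=U^nR$, is
\begin{equation}\label{W}
\begin{gathered}
(\ln W)_\tau=G(U):=np-g=U^2\phi(U),\\
\phi=\lambda+(1-n)(1-U^{-2})+(2+n)\nu(1-U).
\end{gathered}
\end{equation}
The polynomial (\ref{D}) equals $np+Up'$. Differentiation along orbits gives the
second identity, for any $\gamma>0$:
\begin{equation}\label{H}
H_\gamma=W^\gamma U^n\Big(p-\frac{\gamma R}{\gamma+1}\Big),\qquad
dH_\gamma=W^\gamma U^{n-1}(D+\gamma G)\,dU .
\end{equation}
If $n<1$, the choice $\gamma_0=n/(1-n)$ gives
\begin{equation}\label{e}
D+\gamma_0G=\gamma_0U^2e(U),\qquad e=\lambda-\lambda_0+\frac{3\nu}{n}(1-U).
\end{equation}

\subsection*{The threshold}

The flat UD front is the saddle $(U,R)=(1,0)$. Its unstable manifold enters the
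region $R>p(U)$ tangent to the line $R=(\lambda+2+\nu)(1-U)$. While it stays in that
region it is a graph $R=R_\lambda(U)$, $U_\lambda<U<1$, traversed with decreasing
$U$. We call this graph the \emph{arc}. There are three exclusive possibilities.
\begin{itemize}
\item The arc \emph{escapes}: it reaches $R_e$, and then $R\to\infty$ along it.
\item The arc \emph{turns}: $R<R_e$ and $U_\lambda>0$. It then ends on the nullcline
$R=p$, at a point where $G\le0$.
\item The arc is \emph{critical}: $R<R_e$ and $U_\lambda=0$. Then $W\to0$, so by
(\ref{W}) the polynomial $G$ is negative for small $U>0$.
\end{itemize}

\begin{lemma}\label{L1}
There is a $\lambda_N\in[0,\infty)$, obeying the bounds in Theorem~\ref{T1}, such that
the arc turns for $\lambda<\lambda_N$ and escapes for $\lambda>\lambda_N$. For
$\lambda<\lambda_N$ there is a compact set $K\subset\{U>0,\ 0\le R<R_e\}$ which is a
neighborhood of the saddle in $\{R\ge0\}$, and whose boundary is crossed strictly
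inward except on the invariant axis $R=0$.
\end{lemma}

\begin{proof}
Raising $\lambda$ steepens the arc at the saddle, increases $R_\tau$, and leaves
$U_\tau$ unchanged. Two arcs therefore cannot meet, and $R_\lambda(U)$ increases
strictly with $\lambda$. The escaping values of $\lambda$ form an open set, which
must then be a half-line $(\lambda_N,\infty)$. We show below that it is not empty.

On a critical arc $\tau\to\infty$ and $p,g\to1$, while $p<R<R_e$. The second equation
in (\ref{UR}) then forces $R\to1/n$. Suppose that two values $\lambda<\lambda'$ were
both critical. For small $U$ we have $G_\lambda<0$ and $G_\lambda<G_{\lambda'}$, so
\[
\frac{d\ln(R_{\lambda'}/R_\lambda)}{d(-\ln U)}
=\frac{G_{\lambda'}}{R_{\lambda'}-p}-\frac{G_\lambda}{R_\lambda-p}>0 .
\]
The ratio $R_{\lambda'}/R_\lambda>1$ could not tend to $1$. Thus every value above a
critical one escapes, and every $\lambda<\lambda_N$ turns.

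If $n\ge1$ and $\lambda>(2+n)\max\{0,-\nu\}$, then $G>0$ on $(0,1)$, and the arc must
escape. For $n<1$ we use (\ref{H}), noting that $H_\gamma=0$ at the saddle.
\begin{enumerate}
\item[(i)] Suppose $D+\gamma G<0$ on $(0,1)$, except possibly at one point. Then
$H_\gamma$ is positive and increasing along the arc. This bounds $R$ above and $U$
away from zero, so the arc turns.
\item[(ii)] Suppose $D+\gamma G>0$ on $(0,1)$. Then $H_\gamma$ is negative and
decreasing. At the end of a turning arc $H_\gamma>0$, and on a critical arc
$H_\gamma\to0$. So the arc escapes.
\end{enumerate}
Taking $\gamma=\gamma_0$ and using (\ref{e}) gives the bounds on $\lambda_N$.

To construct $K$, choose $\lambda'\in(\lambda,\lambda_N)$. Near the end point of the
$\lambda'$-arc the $\lambda$-field has $R_\tau<0$, because
$G_\lambda<G_{\lambda'}\le0$ at that point. Follow the $\lambda'$-orbit from
$(1+d,R_0)$, with $d>0$ small and then $R_0>0$ small. It passes the saddle and tracks
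the $\lambda'$-arc, with $R>p$, until it is close to the end point. Continue
horizontally to the left until $R<p$, and then vertically down to the axis.

This path, the line $U=1+d$ and the axis enclose $K$. The $\lambda$-field crosses the
orbit piece and the horizontal piece downward. It crosses the left side to the right
and the right side to the left.
\end{proof}

\subsection*{Oscillations below the threshold}

\begin{lemma}\label{L2}
Assume (\ref{hyp}). System (\ref{UR}) has exactly one equilibrium with $0<U<1$ and
$R>0$. It is a hyperbolic sink for $\lambda<\lambda_H$ and a hyperbolic source for
$\lambda>\lambda_H$. If $\nu>0$ then $0<\lambda_H<\lambda_N$, and if $\nu\le0$ then
$\lambda_N\le\lambda_H$. For $\lambda<\min\{\lambda_H,\lambda_N\}$ the unstable
manifold of the saddle converges to the sink.
\end{lemma}

\begin{proof}
\emph{The equilibrium.} By (\ref{hyp}), $\phi'>0$ and $\phi''<0$ on $(0,1]$. Also
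$\phi(0+)=-\infty$ and $\phi(1)=\lambda$. So $\phi$ has one zero $U_*$, which
decreases from $1$ to $0$ as $\lambda$ increases. At the equilibrium
$(U_*,p(U_*))$ the Jacobian has determinant $UpG'>0$ and trace
$D(U_*)=\gamma_0U_*^2e(U_*)$.

The function $D/U^2$ is convex, tends to $+\infty$ at $0$, and equals $-(2+\nu)$ at
$1$. It therefore has a single zero $U_H$. The trace changes from negative to
positive when $U_*=U_H$, which happens at $\lambda=\lambda_H>0$.

Now let $\lambda<\lambda_N$. The $\omega$-limit set of an orbit in $K\cap\{R>0\}$
cannot contain the saddle. Otherwise it would contain a branch of the stable
manifold, which lies on the axis and leaves $K$ in backward time. By the
Poincar\'e-Bendixson theorem, for $\lambda\ne\lambda_H$,
\begin{equation}\label{PB}
\text{the limit set is the interior equilibrium or a periodic orbit.}
\end{equation}

\emph{Periodic orbits.} Periodic orbits in $K$ lie in $U<1$, since $U_\tau<0$ at the
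other points of $K\cap\{R>0\}$. In the coordinates $(\ln U,\ln W)$ the divergence of
the field is $D-n(\ln U)_\tau$. Let $\langle\cdot\rangle$ denote the average over a
period with respect to $dT=U^2d\tau$. By (\ref{W}), $\langle\phi(U)\rangle=0$, and
Jensen's inequality gives $\langle U\rangle>U_*$. By (\ref{e}) the characteristic
exponent of the orbit is
\begin{equation}\label{floq}
\oint D\,d\tau=\oint(D+\gamma_0G)\,d\tau=\gamma_0\,e(\langle U\rangle)\oint dT .
\end{equation}

\emph{The case $\nu\ge0$.} If $\lambda<\lambda_H$, then
$e(\langle U\rangle)\le e(U_*)<0$, so the equilibrium and all periodic orbits are
attracting. A nonperiodic orbit inside a periodic one would then have no possible
$\alpha$-limit set. Hence there are no periodic orbits, and (\ref{PB}) gives
convergence to the sink. For $\nu=0$ we have $\lambda_H=\lambda_N=\lambda_0$.

Let $\nu>0$ and $\lambda=\lambda_H$, so that $e=-(3\nu/n)(U-U_*)$. Define
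$\gamma>\gamma_0$ by $(\gamma-\gamma_0)\phi'(U_*)=3\nu\gamma_0/n$. By concavity,
\[
D+\gamma G=(\gamma-\gamma_0)\,U^2\,[\,\phi(U)-\phi'(U_*)(U-U_*)\,]<0
\qquad(U\ne U_*).
\]
The arc therefore turns, by (i).

Under (\ref{hyp}), turning is an open condition on $\lambda$. Indeed, a turning arc
either crosses the nullcline transversally or tends to the equilibrium with $U$
monotone. In the second case the eigenvalues are real, and the positive determinant
makes the equilibrium a hyperbolic sink. Both situations persist, so
$\lambda_H<\lambda_N$.

\emph{The case $\nu<0$.} If $\lambda>\lambda_H$, then
$e(\langle U\rangle)>e(U_*)>0$. By (\ref{floq}) all periodic orbits are repelling, as
is the equilibrium. This is incompatible with (\ref{PB}), so
$\lambda_N\le\lambda_H$.

For $\lambda<\lambda_H$ we use Zhang's theorem \cite{Zhang}, as is customary for
predator-prey models \cite{KF}. It concerns a smooth system $\dot q=F_1(q)-F_2(r)$,
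$\dot r=F_3(q)$ on a strip, with $F_2'>0$, an equilibrium at $q=q_*$, and
$(q-q_*)F_3>0$ for $q\neq q_*$. If $F_1'(q_*)>0$ and $F_1'/F_3$ is strictly
decreasing on each side of $q_*$, then there is at most one periodic orbit, and it is
attracting.

After a positive change of time, (\ref{UR}) has this form with $q=U$, $r=\ln W$,
$F_1=U^np$, $F_2=\exp r$ and $F_3=U^{n-1}G$. Here $F_1'/F_3=\gamma_0(e/\phi-1)$, and
\begin{equation}\label{mono}
\phi^2\,(e/\phi)'=-\frac{3\nu}{n}\,[\,\phi-(U-U_*)\phi'\,]-e(U_*)\,\phi' .
\end{equation}
The bracket is nonnegative by concavity. For $\nu<0$ and $e(U_*)<0$ the right side is
thus positive, and the theorem applies after reversing the signs of $q$ and of time.
Any periodic orbit is repelling, and (\ref{PB}) again gives convergence to the sink.
\end{proof}

For $\nu>0$ and $\lambda>\lambda_H$ the right side of (\ref{mono}) is negative. The
limit cycle of (\ref{UR}) in the intermediate range is therefore unique and
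attracting.

We can also compute the width of that range. Turning and escape are both open
conditions, so the arc is critical at $\lambda_N$. Then (\ref{H}) and (\ref{e}) give
$\int_0^1W^{\gamma_0}U^{n+1}e\,dU=0$. As $\nu\to0$ the critical arc tends to
$R=(1-U^2)/n$, on which $H_{\gamma_0}=0$. Dominated convergence yields
\begin{equation}\label{width}
\lambda_N-\lambda_H=\frac{3\nu}{n}\left[
\frac{\int_0^1U^{\gamma_0+2}(1-U^2)^{\gamma_0}dU}
{\int_0^1U^{\gamma_0+1}(1-U^2)^{\gamma_0}dU}-\sqrt{\frac{n}{n+2}}\,\right]+o(\nu).
\end{equation}

\section{Vortex nucleation and front reversal}

We now return to the FHN equations. As long as it stays near the translates of the
Ising front, a perturbed flat front is shadowed by an orbit on the center manifold.
That orbit starts near the saddle and has $A\ne0$. The error decays exponentially,
and it is as small as we please if the initial perturbation is small. By parabolic
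regularity the same is true of the derivatives that determine $C_n$ and the
curvature. It therefore suffices to consider orbits of the exact reduced equations
with $A>0$.

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
The exact equations preserve the axis and are $C^1$-close to (\ref{UR}) on $K$. So
$K$ remains forward invariant. In $K$ the speed $c$ is positive and of order $s$, and
the definitions of $R$ and $P$ give
\[
\Big(1-\frac1Q\Big)A=\frac c2\sqrt{\frac{R}{R_v}},\qquad R_v=\frac{Q(Q+2)}{2}.
\]
Inequality (\ref{nineq}) says that $R_e<R_v$. By (\ref{obs}), $w_f$ is negative along
the whole front for all time, so there is no vortex. Moreover $Z_t=c+O(s^3)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The saddle and the interior equilibrium are hyperbolic. They persist and remain the
only equilibria in $K$, so (\ref{PB}) holds for the exact equations.

If $\lambda<\min\{\lambda_H,\lambda_N\}$, Lemma~\ref{L2} shows that an orbit starting
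near the saddle follows the unstable manifold into a small trapping neighborhood of
the sink. The sink is a traveling front with $A\neq0$.

If $\lambda_H<\lambda<\lambda_N$, the equilibrium is a source, and the orbit converges
to a periodic orbit in $K$. This periodic orbit surrounds a fixed neighborhood of the
source, so $A$ oscillates by an amount of order $s$. To leading order the curvature
is $k^2A\cos kx$. Theorem~\ref{T1}(a) excludes vortices.
\end{proof}

Above the threshold, vortices appear when $R$ passes $R_v$. At that stage the whole
front still advances, because $\dot A$ is only of order $s^3$. To obtain a reversal
we must follow the orbit beyond the range of validity of (\ref{Cy}).

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Passing the level $R_e$ and the inequality $g<5/4$ are stable under small changes of
the coefficients. Thus, for fixed small $\eta$, we still have $U\le1$ and
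$R\to\infty$ after the arc of the cubic truncation of (\ref{c}), (\ref{A}) passes
$R_e$. Put $\varrho=\sqrt{c^2+s^2}$, so that $\varrho^2/A^2=6P(1+U^2)/R$. Given any
$A_1>0$, for small $s$ the exact orbit reaches a point where $\varrho<A_1A$ and $A$ is
of order $s$.

Let $P_\eta$ and $r_\eta$ be the exact coefficients of $cA^2$ in (\ref{c}) and of
$A^3$ in (\ref{A}). By symmetry $\dot c$ is odd in $c$ when $a_0=0$. Since
$a_0=O(s^3)$, on a neighborhood independent of $s$ we have
\[
|\dot\varrho|/\varrho\le P_\eta A^2+O(\varrho^2+A^4),\qquad
\dot A/A=r_\eta A^2+O(\varrho^2+A^4).
\]
Because $r_\eta/P_\eta\to1+n/2>1$, we can choose $\vartheta\in(P_\eta/r_\eta,1)$. Fix
$A_1$ so small that
\[
\dot A\ge\tfrac12r_\eta A^3,\qquad \frac{d\ln\varrho}{d\ln A}\le\vartheta
\qquad\text{whenever }\varrho\le A_1A,\ \ 0<A\le A_1 .
\]
In this cone $\varrho/A$ decreases. The orbit therefore stays in it until $A=A_1$, and
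at that time $|c|=O(s^{1-\vartheta})$. As $s\to0$, the state at that time converges to
the point $(c,A)=(0,A_1)$ of the center manifold at the critical parameters.

At that point, in $C^1$ and with positive constants $d_1$ and $d_2$,
\[
w_f=-A_1\,[\,d_1\cos kx+O(A_1)\,],\qquad Z_t=A_1^3\,[\,d_2\cos kx+O(A_1)\,].
\]
For small $A_1$ each function has exactly two zeros, and they are simple. By symmetry
both functions are even in $x$ and change sign under a shift by half a period. Their
zeros are thus exactly at $kx=\pm\pi/2$. Simple zeros persist for small $s$. The two
vortices have opposite winding numbers because $w_f$ crosses zero in opposite
directions.
\end{proof}

\section{Conclusion}

For thin FHN fronts in a channel, spontaneous nucleation is governed by the ratio
$\lambda\approx12\times(\text{transverse growth rate})/(\text{speed})^2$. A transverse
instability close to the NIB bifurcation produces vortices and a local reversal when
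this ratio exceeds $\lambda_N$, and does not when it is smaller. Under condition
(\ref{hyp}) the faster Bloch front passes through steady corrugation and then
oscillating corrugation before it nucleates vortices. The intermediate range sought
in Ref.~\cite{HM96} therefore exists. The slower Bloch front goes directly from
steady corrugation to nucleation.

The thresholds are sharp in the limit of small $\eta$ and $s$, and they concern
channels with one unstable wavelength. We follow the solution through its first
reversal and prove nothing about the later growth of spiral arms or the ensuing
disorder. In wider channels several wavelengths compete, and it remains to be seen how
that competition moves the threshold.

\section{Appendix}

We prove Proposition~\ref{red} and inequality (\ref{nineq}). Write (\ref{fhn}) as
$M\Phi_t=N(\Phi)$, with $\Phi=(u,w)$ and $M=\mathrm{diag}(\delta,1)$. Let
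$f(u)=u-u^3$, $\theta(\xi)=-\tanh(\xi/\sqrt2)$ and $I=\int\theta'^2=2\sqrt2/3$, so
that $b=2B/I$. The operator $L_0=\partial_\xi^2+f'(\theta)$ has the simple eigenvalue
$0$, with even eigenfunction $\theta'$. The rest of its spectrum lies in
$(-\infty,-3/2]$. Here $o(1)$ refers to $\eta\to0$, uniformly for $(b,\delta)$ near
$(b_0,\delta_0)$.

\subsection*{The Ising front and its spectrum}

For $a_0=0$ put $\xi=z/\eta$, $u_0=\theta+\eta\psi_0$ and
$w_0=(1-\partial_z^2)^{-1}u_0$. The stationary equation becomes
\[
L_0\psi_0=Bw_0(\eta\xi)+3\eta\theta\psi_0^2+\eta^2\psi_0^3 .
\]
The operator $L_0$ is invertible on odd functions with limits at $\pm\infty$, and the
right side has Lipschitz constant $O(\eta)$ on bounded sets. The contraction principle
gives an odd front $\Phi_0=(u_0,w_0)$, with $\psi_0$ uniformly bounded in $C_b^2$. It
approaches the uniform states exponentially, and $u_0$ has a single, simple zero.

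Let $\mathcal L$ be the linearization of $N$ at $\Phi_0$, and $\mathcal L_\mu$ its
restriction to the mode $\exp(i\mu x)$. The essential spectrum of
$M^{-1}\mathcal L$ is determined by the uniform states and lies in
$\mathrm{Re}\,\omega\le-1$. To the right of this line the spectrum consists of
eigenvalues with exponentially decaying eigenfunctions, so we may work in $L^2$. We
locate them by the singular limit eigenvalue method of Refs.~\cite{NF,TN}.

For $\mathrm{Re}\,\omega\ge-1/2$, eliminating the second component from
$\omega M-\mathcal L_\mu$ leaves
\[
\mathcal A+\delta\omega+\mu^2+\eta^{-1}B\,\mathcal K,
\]
where
\[
\mathcal A=-\partial_z^2-\eta^{-2}f'(u_0),\qquad
\mathcal K=(1+\omega+\mu^2-\partial_z^2)^{-1}.
\]
In the variable $\xi$ we have $\eta^2\mathcal A=-L_0+O(\eta)$. So $\mathcal A$ has a
simple lowest eigenvalue $\alpha_\eta$, and the rest of its spectrum exceeds
$\eta^{-2}$. Let $\chi=\eta^{-1}\hat\chi(z/\eta)$ be the orthogonal projection of
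$-u_0'$ on the ground state. The function $\hat\chi$ is even and decays exponentially,
uniformly in $\eta$. It tends to $-\theta'$ in $L^1\cap L^\infty$.

Since $\mathrm{Re}\,\mathcal K\ge0$, the compression of the above operator to
$\chi^\perp$ has an inverse of norm $O(\eta^2)$. Hence there is a unique pair
$Y(\omega,\mu)=(\tilde u,\tilde w)$, $E(\omega,\mu)$ with
\begin{equation}\label{border}
(\omega M-\mathcal L_\mu)Y=E\,(\chi,0),\qquad \tilde u-\chi\perp\chi .
\end{equation}
The function $E$ is the Schur complement. It is analytic in $\omega$, and its zeros
are the eigenvalues, counted with algebraic multiplicity.

The normalized ground state $\varphi$ has $L^1$ norm $O(\eta^{1/2})$, and
$\mathcal K:L^1\to L^2$ is uniformly bounded. The off-diagonal blocks are therefore
$O(\eta^{-1/2})$, and they contribute $O(\eta)$ to $E$. By Plancherel's formula and
dominated convergence,
\[
\eta^{-1}B\,(\mathcal K\varphi,\varphi)\to
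\frac{4B}{2\pi I}\int\frac{dq}{1+\omega+\mu^2+q^2}=\frac{b}{\sqrt{1+\omega+\mu^2}} .
\]
Translation invariance gives $Y(0,0)=-\Phi_0'$ and $E(0,0)=0$, so
$\alpha_\eta\to-b$. Uniformly for real $\mu$ and $\mathrm{Re}\,\omega\ge-1/2$, we
conclude that
\begin{equation}\label{E}
E=\delta\omega+\mu^2-b+\frac{b}{\sqrt{1+\omega+\mu^2}}+o(1).
\end{equation}

At $(b_0,\delta_0)$, with $S=\sqrt{1+\omega+\mu^2}$, the limit in (\ref{E}) equals
\[
\frac{\delta_0}{S}\left[S^3-\big(3+(1-\delta_0^{-1})\mu^2\big)S+2\right].
\]
For $\mu=0$ the only root with $\mathrm{Re}\,S>0$ is the double root $S=1$. For
$\mu\ne0$ there is one negative root, one root in $(0,1)$, which gives $\omega<0$, and
one root above $1$. The last gives a real $\omega$ with the sign of $k-|\mu|$, because
the limit of $E(0,\mu)$ has the sign of $|\mu|-k$. For $\mu\in k\mathbb Z$ the only
zeros in $\mathrm{Re}\,\omega\ge0$ are thus at $\omega=0$. They are double for $\mu=0$
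and simple for $\mu=\pm k$.

The value $E(0,k)$ does not depend on $\delta$. By the intermediate value theorem we
choose $b_\eta\to b_0$ with $E(0,k)=0$, and then $\delta_\eta\to\delta_0$ with
$E_\omega(0,0)=0$. By Rouch\'e's theorem $E$ then has exactly the zeros just listed in
$\mathrm{Re}\,\omega\ge0$. Moreover
\begin{equation}\label{m}
m_0:=\tfrac12E_{\omega\omega}(0,0)\to\tfrac38b_0,\qquad
m_1:=E_\omega(0,k)\to\tfrac12b_0(1-Q^{-3}).
\end{equation}

Put $Y_c=Y_\omega(0,0)$ and $Y_A=Y(0,k)$. Both are even in $z$. Differentiating
(\ref{border}) gives $\mathcal L_0Y_c=-M\Phi_0'$ and
\begin{equation}\label{range}
MY_c-m_0(\chi,0)\in\mathrm{Ran}\,\mathcal L_0,\qquad
MY_A-m_1(\chi,0)\in\mathrm{Ran}\,\mathcal L_k .
\end{equation}
The vector $(\chi,0)$ lies in neither range, by uniqueness in (\ref{border}).

\subsection*{The center manifold}

Fix $\eta$. We write a solution as $\Phi(x,z-X(t),t)$ and determine $X$ by the
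condition $\iint(u-u_0)\chi\,dx\,dz=0$. This gives a semilinear parabolic equation in
$BUC$ with a smooth nonlinearity and a sectorial linear part. The linear part vanishes
on the span of $Y_c$, $Y_A\cos kx$ and $Y_A\sin kx$. The rest of its spectrum lies
strictly to the left of the imaginary axis.

Under these conditions the center manifold theorem \cite[Ch.~6]{Henry}, \cite{SSW}
provides a locally invariant manifold $\Psi$ tangent to this span. It has any
prescribed finite smoothness, also in the parameters, and it respects the symmetries.
Nearby solutions approach orbits on it exponentially, with a prefactor proportional to
their initial distance from it.

Translations and reflections in $x$ make the phase of the transverse mode constant. So
we restrict to functions even in $x$. We use $c=\dot X$ itself as a coordinate. Then
\begin{equation}\label{inv}
N(\Psi)+cM\Psi_z=M(\dot c\,\Psi_c+\dot A\,\Psi_A),\qquad
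\Psi=\Phi_0+cY_c+AY_A\cos kx+O_2 .
\end{equation}
A shift by half a period reverses $A$. The symmetry $\Phi(x,z)\to-\Phi(x,-z)$ reverses
$(c,A,a_0)$. Hence $\dot c$ and $\dot A$ contain only odd weights, beginning with
three, and their weight-three monomials are those in (\ref{c}) and (\ref{A}). The
weight-two part of $\Psi$ is odd in $z$.

\subsection*{The coefficients}

We compare $\Psi$ with a front of prescribed shape $h=A\cos kx$ and speed $c$, held in
place by a force $F(x)$:
\begin{equation}\label{forced}
N(\Phi)+cM\Phi_z=F(x)\,(\chi(z-h),0),\qquad \int u\,\chi(z-h)\,dz=0 .
\end{equation}
We solve (\ref{forced}) only as a Taylor polynomial in
$(c,A,\tilde b,\tilde\delta,a_0)$, through weight three. Set $\zeta=z-h$,
$\xi=\zeta/\eta$, $J=\sqrt{1+h_x^2}$, $\Theta=\theta(\xi/J)$ and $u=\Theta+\eta\psi$.
Then $\int\psi\hat\chi\,d\xi=0$ and
\begin{gather}
J^2\psi_{\xi\xi}+f'(\Theta)\psi+(\delta c-h_{xx})\Theta_\xi-2h_x\Theta_{x\xi}
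-Bw(x,\eta\xi)-F\hat\chi=\eta\mathcal R,\label{in}\\
\big[(\partial_x-h_x\partial_\zeta)^2+\partial_\zeta^2+c\,\partial_\zeta-1\big]w
+\Theta+\eta\psi-a_0=0.\label{out}
\end{gather}
Here $\mathcal R$ is a polynomial in $\Theta$, $\Theta_{xx}$, $\psi$, $\psi_\xi$,
$\psi_{x\xi}$ and $\psi_{xx}$, with coefficients bounded as $\eta\to0$.

Each Taylor coefficient is a finite cosine sum in $kx$. Each of its Fourier
coefficients solves a linear system whose right side involves only lower orders. Up to
an operator of norm $o(1)$ on $C_b^2\times C_b^2\times\mathbb R$, the left side is
\[
(\psi,w,F)\mapsto\Big(L_0\psi+F\theta'-Bw(\eta\xi),\ \
w''-(1+\mu^2)w,\ \ -\textstyle\int\psi\theta'\Big).
\]
This operator is triangular, and its inverse is bounded uniformly in $\eta$. By
induction all Taylor coefficients exist, are unique, and are bounded uniformly in
$\eta$.

Denote parts of weight $j$ by a superscript $(j)$. Uniqueness gives
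$\Phi^{(1)}=\Psi^{(1)}$ and $F^{(1)}=0$. Symmetry gives $F^{(2)}=0$ and makes
$\Phi^{(2)}$ odd in $z$. The difference $\Phi^{(2)}-\Psi^{(2)}$ is odd and lies in the
kernel of $\mathcal L$. Since that kernel consists of even functions, the difference
vanishes. Subtracting (\ref{inv}) from (\ref{forced}) at weight three now gives
\[
\mathcal L(\Phi^{(3)}-\Psi^{(3)})
=F^{(3)}(\chi,0)-\dot c^{(3)}MY_c-\dot A^{(3)}MY_A\cos kx .
\]
Let $\bar F$ be the mean of $F^{(3)}$ and $\hat F$ its $\cos kx$ coefficient. By
(\ref{range}),
\begin{equation}\label{solv}
\dot c^{(3)}=\bar F/m_0,\qquad \dot A^{(3)}=\hat F/m_1 .
\end{equation}

Next let $\eta\to0$. As functions of $\zeta$, the Taylor coefficients of
$\Theta+\eta\psi+\mathrm{sign}\,\zeta$ are $O(\eta)$ in $L^1+L^\infty$. Let $w^0$ solve
(\ref{out}) with $\Theta+\eta\psi$ replaced by $-\mathrm{sign}\,\zeta$. By induction the
coefficients of $w-w^0$ are $O(\eta)$ in $W^{2,1}+W^{2,\infty}$, and hence uniformly.

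Multiply (\ref{in}) by $\Theta_\xi$ and integrate over $\xi$. The first two terms drop
out. We use $\int\Theta_\xi=-2$ and $\int\Theta_\xi^2=I/J$, and the fact that $F$
starts at weight three. The result is the residual of the usual interface law:
\begin{equation}\label{law}
F^{(3)}\to-\big[\,\delta c/J-(h_x/J)_x+b\,w^0|_{\zeta=0}\,\big]^{(3)} .
\end{equation}

It remains to evaluate $w^0$. Let $\rho=\sqrt{1+c^2/4}$, and let $K_0$, $K_1$ be the
modified Bessel functions. The Green function of $1-c\,\partial_z-\nabla^2$ is
$\exp(-cz/2)K_0(\rho\sqrt{x^2+z^2})/2\pi$. Comparing with the flat front through the
point $(x,h(x))$, and writing $\Delta=h(x+\sigma)-h(x)$, we find
\[
w^0|_{\zeta=0}=-a_0-\frac{c}{2\rho}+\frac1\pi\int_{\mathbb R}\int_0^{\Delta}
\exp(cr/2)\,K_0\big(\rho\sqrt{\sigma^2+r^2}\big)\,dr\,d\sigma .
\]
Since $|\Delta|\le k|A||\sigma|$, we may expand under the integral sign. Through weight
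three the inner integral is
\[
K_0(\rho|\sigma|)\,\Delta+\frac c4K_0(|\sigma|)\,\Delta^2
-\frac{K_1(|\sigma|)}{6|\sigma|}\,\Delta^3 .
\]
The mean of $\Delta^2$ over $x$ is $A^2(1-\cos k\sigma)$. The $\cos kx$ coefficient of
$\Delta^3$ is $-\frac34A^3[4(1-\cos k\sigma)-(1-\cos2k\sigma)]$. The integrals needed
are
\begin{gather*}
\frac1\pi\int K_0(\rho|\sigma|)\cos\mu\sigma\,d\sigma=\frac1{\sqrt{\rho^2+\mu^2}},\\
\frac1\pi\int\frac{K_1(|\sigma|)}{|\sigma|}(1-\cos\mu\sigma)\,d\sigma=\sqrt{1+\mu^2}-1 .
\end{gather*}
Put $\Sigma=4Q-3-\sqrt{4Q^2-3}$. Omitting second and third harmonics, we obtain
\begin{equation}\label{w0}
\begin{split}
w^0|_{\zeta=0}={}&-a_0-\frac c2+\frac{c^3}{16}+\Big(1-\frac1Q\Big)\frac{cA^2}{4}\\
&+\Big[\frac1Q-1+\frac{c^2}{8}(1-Q^{-3})+\frac{\Sigma}{8}A^2\Big]A\cos kx+O_5 .
\end{split}
\end{equation}
Substituting in (\ref{law}), and using $b_0(1-1/Q)=k^2$, gives
\begin{align*}
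\bar F&\to b_0a_0+\Big(\frac{\tilde b}2-\tilde\delta\Big)c-\frac{b_0}{16}c^3
+\frac{(\delta_0-1)k^2}{4}\,cA^2,\\
\hat F&\to A\Big[\Big(1-\frac1Q\Big)\tilde b-\frac{b_0}{8}(1-Q^{-3})c^2
+\frac{3k^4-b_0\Sigma}{8}A^2\Big].
\end{align*}
Now use (\ref{m}), (\ref{solv}) and the identity
$\Sigma=12(Q-1)^2/(4Q-3+\sqrt{4Q^2-3})$. This yields (\ref{c}) and (\ref{A}), with $n$
given by (\ref{n}).

Finally, $u_0$ has a single simple zero, so the zero set of $u$ on the center manifold
is a smooth graph. At weight one $u=\theta(\zeta/\eta)+\eta\psi$, with uniformly bounded
coefficients in $\psi$. The linear part of the graph therefore differs from $h$ by
$O(\eta^2)(|c|+|A|)$. Together with (\ref{w0}), this proves (\ref{obs}) and completes
the proof of Proposition~\ref{red}.

\subsection*{Proof of inequality (\ref{nineq})}

Put $q=Q-1>0$. Squaring shows that $\sqrt{4Q^2-3}\ge1+2q+2q/(1+3q)$. The bracket in
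(\ref{n}) is therefore at least $q(7+19q+9q^2)/(1+7q+9q^2)$. Inequality (\ref{nineq})
states that $9Q^4$ times this bracket exceeds $(4Q^2+8Q+5)(Q^3-1)$. It follows from
\begin{multline*}
9(1+q)^4(7+19q+9q^2)-(17+16q+4q^2)(3+3q+q^2)(1+7q+9q^2)\\
=(1-3q)^2(12+39q+40q^2+4q^3)+29q^3+4q^4+179q^5+45q^6>0 .
\end{multline*}

\end{document}
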